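\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, booktabs, hyperref}

\newtheorem{thm}{Theorem}

\newcommand{\armh}{L_{\textrm{horiz}}}
\newcommand{\armv}{L_{\textrm{vert}}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bZ}{\mathbf{Z}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A conservation law and a proof by hand\\ for Romik's ambidextrous sofa}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The ambidextrous moving sofa problem asks for the largest planar shape that can make right-angled turns in both directions in a hallway of unit width. In 2016 Romik derived a candidate in closed form, and used computer algebra to characterize its motion and to find its area and length. We prove his theorem by hand. His system of thirteen equations is replaced by one equation between angles. His area integrals are replaced by the observation that a signed sum of the contact points is conserved, which makes the area equal to the length of two boundary arcs. The area is $\cot\beta-2+\beta$, where $4\tan^3\beta+3\tan\beta=1$.
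\end{abstract}

\section{Introduction}

\begin{quote}
\textit{``Pivot! Pivot! Pivot!''} \hfill ---Ross Geller, ``Friends''
\end{quote}

\subsection{Background: moving a sofa in both directions}

This advice, shouted at two people carrying a couch up a staircase, leaves open the question of what to pivot about. The mathematical version of that question is Moser's \textbf{moving sofa problem} \cite{moser}, which seeks the largest shape that can round a right-angled corner in a hallway of width $1$. Gerver \cite{gerver} found a shape of area $2.2195\ldots$ by balancing the lengths of parallel sides of approximating polygons, and Baek \cite{baek} proved that it is optimal.

Our subject is a variant, the \textbf{ambidextrous moving sofa problem}:
\begin{quote}
\textit{How large can the shape be if it has to round both left-hand and right-hand corners?}
\end{quote}
This goes back to Conway and others (see \cite{stewart}) and was studied numerically by Maruyama \cite{maruyama} and Gibbs \cite{gibbs}. Romik \cite{romik} turned Gerver's balance condition into differential equations and derived from them an explicit candidate $\Sigma$. Deng \cite{deng} later related this shape to Euler--Lagrange equations for the area.

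\subsection{Main result: Romik's theorem without a computer}

The main theorem of \cite{romik} (Theorem~5 there) says that $\Sigma$ can turn both ways, that its motion is the only solution of the differential equations with a prescribed pattern of contacts, and that its area and length are
\begin{align}
\Delta&=\cot\beta-2+\beta=\sqrt[3]{3+2\sqrt2}+\sqrt[3]{3-2\sqrt2}-1+\beta\approx1.644955, \label{eq:area}\\
\lambda&=\frac{2}{3\sin\beta}=\frac23\sqrt{4+\sqrt[3]{71+8\sqrt2}+\sqrt[3]{71-8\sqrt2}}\approx 2.334100, \label{eq:length}
\end{align}
where
\begin{equation}\label{eq:beta}
\beta=\arctan\left[\tfrac12\Big(\sqrt[3]{\sqrt2+1}-\sqrt[3]{\sqrt2-1}\,\Big)\right].
\end{equation}
Romik's proof, the only one we know of, uses \texttt{Mathematica} \cite{package} to solve thirteen equations in thirteen unknowns, to simplify the solution, and to evaluate three integrals for the area. We prove the whole theorem by hand (Theorem~\ref{thm:main} below), using three observations.
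\begin{itemize}
\item Seen from the hallway, the velocity of the corner moves uniformly along three circular arcs. Fitting the arcs together is one equation between angles, and it gives the cubic equation for $\tan\beta$.
\item A signed sum of the contact points stays constant. This yields the motion and the length without any integration.
\item The same conservation law cancels most of Green's formula. What is left says that the area equals the total length of the two arcs traced by the outer walls.
\end{itemize}
No result from the sofa literature is used in the proof. In particular, the differential equations enter only as hypotheses of the theorem. Like \cite{romik}, we make no claim that $\Sigma$ is optimal.

\subsection{Additional results and earlier work}

In \cite{romik} the boundary of $\Sigma$ and its pattern of contacts are taken from the construction and the figures. We prove both, by a short convexity argument. We also explain a coincidence noted there, concerning the two focal points of $\Sigma$ (Section~\ref{sec:focal}).

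The framework, the formulas for the contact points and the passage to the rotating frame are Romik's. The conservation law is a vector form of his balance relations, which come from Gerver's condition; He \cite{he} interprets that condition as an equilibrium of pressures. The splitting of a sofa into a cap and a niche is Baek's \cite{baek}. The closest precedent for our geometric arguments is Trela's computer-assisted verification of Gerver's sofa \cite{trela}, which also uses monotone projections of the contact paths and vertical sections of the niche.

\section{Rotation paths and their contact points}
\label{sec:paths}

We identify the plane with $\mathbb{C}$ and write $\langle z,z'\rangle=\Re(\bar zz')$, $z\times z'=\Im(\bar zz')$, $\mu_t=e^{it}$ and $\nu_t=ie^{it}$. The hallway is $L=\armh\cup\armv$, where $\armh=(-\infty,1]\times[0,1]$ and $\armv=[0,1]\times(-\infty,1]$. A \textbf{rotation path} is a continuous path $\bx:[0,\pi/2]\to\mathbb{C}$ with $\bx(0)=0$. It records the position of the inner corner as the hallway turns around the shape
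\begin{equation}\label{eq:shape}
S_\bx=\armh\cap\bigcap_{0\le t\le\pi/2}\big(\bx(t)+e^{it}L\big)\cap\big(\bx(\pi/2)+i\armv\big).
\end{equation}
All our paths will be $C^1$ and piecewise $C^2$. We write
$$\bx'=p\,\mu_t+q\,\nu_t=e^{it}w,\qquad w=p+iq.$$

At time $t$ a point $z$ has hallway coordinates $u_z(t)=\langle z-\bx(t),\mu_t\rangle$ and $v_z(t)=\langle z-\bx(t),\nu_t\rangle$. They satisfy
\begin{equation}\label{eq:uv}
u_z'=v_z-p,\qquad v_z'=-u_z-q.
\end{equation}
Suppose that at a time $t\in(0,\pi/2)$ a point $z\in S_\bx$ lies on the outer wall $u=1$ or on the inner wall $u=0$, $v<0$. Then $u_z$ has a local extremum at $t$, so $v_z(t)=p(t)$. The other two walls are similar. Hence, away from the corner, the walls can touch $S_\bx$ only at
$$\bA=\bx+p\nu_t+\mu_t,\quad \bB=\bx+p\nu_t,\quad \bC=\bx-q\mu_t+\nu_t,\quad \bD=\bx-q\mu_t.$$
Each of these is a \textbf{contact point} when it lies both in $S_\bx$ and on its wall. The inner walls are rays ending at the corner, so this requires $p\le0$ for $\bB$ and $q\ge0$ for $\bD$. The corner $\bx$ is a contact point when it lies in $S_\bx$. We denote the set of contact points by $\Gamma(t)$.

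With $b=p'+q$ and $d=p-q'$, differentiation gives
\begin{equation}\label{eq:velocities}
\bA'=(1+b)\nu_t,\qquad \bB'=b\nu_t,\qquad \bC'=(d-1)\mu_t,\qquad \bD'=d\mu_t.
\end{equation}
The path is \textbf{well-behaved} at $t$ if it is $C^2$ there and each contact point satisfies its sign condition: $p\le0\le q$ for $\bx$, $b\ge-1$ for $\bA$, $b\le0$ for $\bB$, $d\le1$ for $\bC$, and $d\ge0$ for $\bD$.

The path is \textbf{symmetric} if $\bx(\pi/2-t)=\sigma\bx(t)$, where $\sigma$ is the reflection in the vertical line through $\bx(\pi/4)$. Equivalently,
\begin{equation}\label{eq:symmetry}
p(\pi/2-t)=-q(t)\quad\text{for all }t.
\end{equation}
In that case $\sigma$, combined with $t\mapsto\pi/2-t$, exchanges $u$ with $v$, $\bA$ with $\bC$, $\bB$ with $\bD$, and $b$ with $-d$. Also $\bx(\pi/2)$ is real, so \eqref{eq:shape} becomes $S_\bx=K\setminus N$, with the \textbf{cap} and the \textbf{niche}
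\begin{align*}
K&=\{z:\ \Im z\ge0,\ \text{ and } u_z(t)\le1,\ v_z(t)\le1\text{ for all }t\},\\
N&=\{z:\ u_z(t)<0\text{ and }v_z(t)<0\text{ for some }t\}.
\end{align*}
Lowering $z$ cannot increase $u_z$ or $v_z$. So a point of $N$ stays in $N$ when lowered, and a point of $K$ stays in $K$ down to the real axis.

Finally, the \textbf{arch} is the curve formed by the path $\bA$, the segment from $\bA(\pi/2)$ to $\bC(0)$, and the path $\bC$. Let $\Pi$ be the rectangle of height $1$ whose base joins the real points $\bD(0)=-q(0)$ and $\bB(\pi/2)=\bx(\pi/2)-p(\pi/2)$. Its top side is the segment in the arch.

\begin{thm}\label{thm:contacts}
Let $\bx$ be symmetric, with $\bA(0)=1+i/2$, $q(0)\ge0$, and $-1\le b\le0$ wherever $b$ is defined.
\begin{enumerate}
\item[(a)] The arch and $\Pi$ lie in $K$, and the paths $\bB$ and $\bD$ lie in $\Pi$.
\item[(b)] The paths $\bA,\bB,\bC,\bD$ lie in $S_\bx$. Thus $\bA$ and $\bC$ are always contact points, $\bB$ is one exactly when $p\le0$, and $\bD$ is one exactly when $q\ge0$.
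\item[(c)] For $0<t<\pi/2$, we have $\bx(t)\notin N$ if $p(t)\le0\le q(t)$, and $\bx(t)\in N$ if $p(t)q(t)>0$.
\end{enumerate}
\end{thm}

\begin{proof}
We use one fact twice. Suppose the velocity of a curve is a nonnegative multiple of $ie^{i\theta}$, where $\theta\in[0,\pi]$ is nondecreasing along the curve. Then its projection on a direction $e^{i\varphi}$, $0\le\varphi\le\pi$, is largest where $\theta=\varphi$, because $\langle ie^{i\theta},e^{i\varphi}\rangle=\sin(\varphi-\theta)$.

By \eqref{eq:velocities}, $\bB$ moves down and to the right from $i/2$ to $\bB(\pi/2)$. Hence $\bB(\pi/2)\ge0\ge\bD(0)$, and $\bB$ stays in $\Pi$. By symmetry so does $\bD$. The segment in the arch therefore points to the left, and the fact applies to the arch, with $\theta=t$, $\pi/2$ and $t+\pi/2$ on its three parts. For $z$ on the arch and all $s$ it gives $u_z(s)\le u_{\bA(s)}(s)=1$ and $v_z(s)\le v_{\bC(s)}(s)=1$. The arch rises from height $1/2$ and returns to it, so it lies in $K$, and then so does $\Pi$. This proves (a).

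Applied to the curve $-\bB$, the fact gives
\begin{equation}\label{eq:key}
u_{\bB(t)}(s)\ge u_{\bB(s)}(s)=0\qquad\text{for all }s,t.
\end{equation}
Thus $\bB(t)\notin N$. The same holds for $\bA(t)=\bB(t)+\mu_t$, since $\langle\mu_t,\mu_s\rangle\ge0$. Symmetry handles $\bC$ and $\bD$, which proves (b).

If $p(t)\le0$, then $u_{\bx(t)}(s)=u_{\bB(t)}(s)-p(t)\sin(s-t)\ge0$ for $s\ge t$. Symmetrically, if $q(t)\ge0$, then $v_{\bx(t)}(s)\ge0$ for $s\le t$. When both hold, $\bx(t)\notin N$. If instead $p(t)q(t)>0$, then by \eqref{eq:uv} the functions $u_{\bx(t)}$ and $v_{\bx(t)}$ vanish at $t$ with derivatives of the same sign. Both are then negative just to one side of $t$, so $\bx(t)\in N$.
\end{proof}

\section{The differential equations and their solution}
\label{sec:odes}

Romik's assumptions on the rotation path are the following.
\begin{enumerate}
\item It is continuously differentiable.
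\item It is symmetric.
\item $\bA(0)=1+i/2$, that is, $p(0)=1/2$.
\item For some $\beta\in(0,\pi/4)$, the contact points go through three phases:
$$
\Gamma(t)=\begin{cases}
\{\bA,\bC,\bD\}&\text{if }0<t<\beta\quad\text{(phase I)},\\
\{\bx,\bA,\bB,\bC,\bD\}&\text{if }\beta\le t\le\pi/2-\beta\quad\text{(phase II)},\\
\{\bA,\bB,\bC\}&\text{if }\pi/2-\beta<t<\pi/2\quad\text{(phase III)}.
\end{cases}
$$
\item It is well-behaved in the interior of each phase.
\end{enumerate}
His necessary conditions for these phases are Cases 1, 6 and 5 of \cite[Theorem~2]{romik}. In complex notation they read
\begin{equation}\label{eq:odes}
\bx''=\begin{cases}
2i\bx'-(1+\frac i2)e^{it}&\text{in phase I},\\[2pt]
\frac32i\bx'-\frac12(1+i)e^{it}&\text{in phase II},\\[2pt]
2i\bx'-(\frac12+i)e^{it}&\text{in phase III},
\end{cases}
\end{equation}
for $t\ne\beta,\pi/2-\beta$. Since $\bx''=e^{it}(w'+iw)$, they say that $w$ rotates uniformly about a fixed point in each phase. Table~\ref{table:phases} gives these rotations and the resulting values of $b$ and $d$.

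\begin{table}[ht]
$$
\begin{array}{ccccc}
\toprule
\text{Phase}&w'&b&d&\bZ\\
\midrule
\text{I}&i\big(w-(\frac12-i)\big)&-1&\frac12&\bA+\bC+\bD\\[4pt]
\text{II}&\frac i2\big(w-(1-i)\big)&\frac12(q-1)&\frac12(p+1)&\bA+\bB+\bC+\bD-\bx\\[4pt]
\text{III}&i\big(w-(1-\frac i2)\big)&-\frac12&1&\bA+\bB+\bC\\
\bottomrule
\end{array}
$$
\caption{The equations \eqref{eq:odes} in the rotating frame.}
\label{table:phases}
\end{table}

The last column defines $\bZ$, the sum of the points listed in assumption~4, with $\bx$ counted negatively. Substituting $b$ and $d$ into \eqref{eq:velocities} shows that $\bA$ is at rest in phase~I, that $\bC$ is at rest in phase~III, and that in every phase we have the \textbf{conservation law}
\begin{equation}\label{eq:conservation}
\bZ'=0.
\end{equation}
For example, in phase II, $\bZ'=(1+2b)\nu_t+(2d-1)\mu_t-\bx'=0$.

\begin{thm}\label{thm:solution}
There is exactly one pair consisting of an angle $\beta\in(0,\pi/4)$ and a rotation path that satisfies assumptions 1--3, the equations \eqref{eq:odes}, and $p(\beta)=0$. The angle is determined by
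\begin{equation}\label{eq:cubic}
4\tan^3\beta+3\tan\beta=1.
\end{equation}
With $c=\cot\beta$, $a=1/(4\sin\beta)$ and $r=\sqrt{c^2+4}$, the path is
\begin{equation}\label{eq:path}
\bx(t)=\begin{cases}
1-a+\frac i2+e^{it}\big(ae^{it}-1-\frac i2\big)&\text{in phase I},\\[3pt]
1-\frac43a+\frac i2+e^{it}\big(\frac r3e^{i(t/2+\pi/8)}-1-i\big)&\text{in phase II},\\[3pt]
1-\frac53a+\frac i2+e^{it}\big(ae^{it}-\frac12-i\big)&\text{in phase III}.
\end{cases}
\end{equation}
Moreover $3<c<7/2$, both $p$ and $q$ are strictly decreasing, $q(\beta)=c/2-1$, and $q(\pi/2-\beta)=0$.
\end{thm}

\begin{proof}
Since $p(0)=1/2$, in phase I we have
\begin{equation}\label{eq:phaseone}
p=\tfrac12-2a\sin t,\qquad q=2a\cos t-1
\end{equation}
for some real $a$. The condition $p(\beta)=0$ means that $a=1/(4\sin\beta)$. Writing $T=\tan\beta$, we get
$$w(\beta)-(1-i)=-1+\tfrac12ic=\tfrac12r\,e^{i(\pi/2+\arctan2T)}.$$
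In phase II this vector turns at rate $1/2$. So $\beta$ determines $w$ on $[0,\pi/4]$.

The symmetry \eqref{eq:symmetry} reverses time and reflects $w$ in the line $p+q=0$. This reflection fixes the center $1-i$ and exchanges the other two centers in Table~\ref{table:phases}. Hence $w$ extends to a continuous symmetric solution, necessarily unique, if and only if $w(\pi/4)$ lies on that line. The argument of $w(\pi/4)-(1-i)$ is $\pi/2+\arctan2T+\pi/8-\beta/2$. It lies in $(\pi/2,9\pi/8)$, so the condition is that it equal $3\pi/4$, or
$$2\arctan2T=\pi/4+\beta.$$
Both sides are in $(0,\pi)$. Taking cotangents gives the equivalent equation
$$\frac{1-4T^2}{4T}=\frac{1-T}{1+T},$$
which is \eqref{eq:cubic}. The increasing function $4T^3+3T$ takes the value $1$ once, between $2/7$ and $1/3$. This proves existence, uniqueness and the bounds on $c$.

In phase II we now have
\begin{equation}\label{eq:phasetwo}
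w=1-i+\tfrac12r\,e^{i(t/2+5\pi/8)}.
\end{equation}
By \eqref{eq:phaseone} and \eqref{eq:phasetwo}, $p$ and $q$ decrease strictly on $[0,\pi/4]$, and by \eqref{eq:symmetry} they do so throughout. The two stated values of $q$ follow from \eqref{eq:phaseone} and \eqref{eq:symmetry}.

It remains to find $\bx$. In phase I the point $\bA$ is at rest, so $\bx=1+i/2-e^{it}(1+ip)$, which is the first line of \eqref{eq:path}. Since $\bB(\beta)=\bx(\beta)$, the sum $\bZ$ does not jump at $\beta$. So in phases I and II it equals
$$\bA(0)+\bC(0)+\bD(0)=3\kappa,\qquad\text{where }\kappa=1-\tfrac43a+\tfrac i2.$$
In phase II, $\bZ=3\bx+e^{it}(2iw+1+i)$, and \eqref{eq:phasetwo} gives the second line. In particular $\bx(\pi/4)=\kappa+i(r/3-\sqrt2)$, so the axis of $\sigma$ passes through $\kappa$. Reflecting the first line in this axis gives the third.
\end{proof}

We next check that \eqref{eq:path} is the path of \cite{romik}, whose constants are given there in radicals. By Cardano's formula, if $h>0$ and $h^2\ge k^3$, the only positive root of $y^3=3ky+2h$ is
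$$y=\sqrt[3]{h+\sqrt{h^2-k^3}}+\sqrt[3]{h-\sqrt{h^2-k^3}}.$$
Equation \eqref{eq:cubic} says that $c^3=3c^2+4$. Squaring gives $c^6=(3c^2+4)^2$. In terms of $r$ this is $r^2(r^4+96)=21r^4+128$, and squaring again gives $r^{12}-249r^8+3840r^4=16384$. Removing the quadratic terms from these cubics produces Table~\ref{table:cardano}.

\begin{table}[ht]
$$
\begin{array}{crrr}
\toprule
y&k&h&\sqrt{h^2-k^3}\\
\midrule
2\tan\beta&-1&1&\sqrt2\\
c-1&1&3&2\sqrt2\\
c^2-3&17&71&8\sqrt2\\
r^4-83&5609&420619&15104\sqrt2\\
\bottomrule
\end{array}
$$
\caption{Four positive numbers and their equations $y^3=3ky+2h$.}
\label{table:cardano}
\end{table}

The first three rows give \eqref{eq:beta} and the radical expressions in \eqref{eq:area} and \eqref{eq:length}. In Romik's notation, \eqref{eq:path} has $a_1=e_1=a=\frac14\sqrt{c^2+1}$ and $a_2=e_2=0$. Its three constant terms are his $\boldsymbol\kappa_1,\boldsymbol\kappa_6,\boldsymbol\kappa_5$, and $f_1-if_2=\frac r3e^{i\pi/8}$. Thus
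$$f_1=\frac{r}{3\sqrt{2(2-\sqrt2)}},\qquad f_2=(1-\sqrt2)f_1,$$
with $r$ given by the fourth row. These are the values in \cite[Theorem~4]{romik}.

\section{The shape $\Sigma$ and its area}
\label{sec:shape}

Let $\bx$ be the path \eqref{eq:path}, let $\rho$ be the reflection in the line $\Im z=1/2$, and put $\Sigma=S_\bx\cap\rho(S_\bx)$. Let $\gamma$ be the curve that follows $\bD$ over $[0,\pi/2-\beta]$, then $\bx$ backwards through phase~II, and then $\bB$ over $[\beta,\pi/2]$. The pieces join, because $q(\pi/2-\beta)=p(\beta)=0$.

\begin{thm}\label{thm:boundary}
The path $\bx$ satisfies assumptions 4 and 5. The set $\Sigma$ is the closed region bounded by the Jordan curve made of $\bA$, $\bC$, $\gamma$ and their images under~$\rho$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:solution}, $q(0)>0$, and $0\le q<1$ in phase II. Table~\ref{table:phases} then gives $-1\le b<0$ throughout, and by symmetry $0<d\le1$. So Theorem~\ref{thm:contacts} applies.

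In phase II, write $t=\pi/4+\tau$. Since $r^2=c^2+4<18$ and $0<\cos(3\tau/2)\le\cos\tau$, we have
\begin{equation}\label{eq:height}
\Im\bx(t)=\tfrac12+\tfrac r3\cos(3\tau/2)-\sqrt2\cos\tau<\tfrac12.
\end{equation}
In this phase $p\le0\le q$, so $\bx(t)$ is no lower than $\bB(t)$ and lies horizontally between $\bD(t)$ and $\bB(t)$. Hence $\bx(t)\in\Pi\subseteq K$. In the other two phases $pq>0$. Parts (b) and (c) of Theorem~\ref{thm:contacts} now give assumption~4, and the signs of $p,q,b,d$ give assumption~5.

The curve $\gamma$ moves strictly to the right, because on the interiors of its three pieces
$$\Re\bD'=d\cos t>0,\quad \Re\bx'=p\cos t-q\sin t<0,\quad \Re\bB'=-b\sin t>0.$$
It is therefore a graph over the base of $\Pi$, of height $0$ at both ends. Since $\bD$ rises and $\bB$ falls, \eqref{eq:height} shows that its height is always less than $1/2$.

We claim that the points of $N$ with $\Im z\ge0$ are exactly those strictly below $\gamma$. A point $z$ of $\gamma$ other than an endpoint has $u_z(t)\le0$ and $v_z(t)\le0$ at its own parameter $t\in(0,\pi/2)$. So all points strictly below it are in $N$. No point of $\gamma$ is in $N$, by Theorem~\ref{thm:contacts}, and hence no point above $\gamma$ is. A point $z$ to the right of $\Pi$ with $\Im z\ge0$ has $u_z\ge u_{\bB(\pi/2)}\ge0$ by \eqref{eq:key}, so it is not in $N$. The left side is symmetric, and the claim follows.

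The arch is also a graph, since $\bA$ moves strictly up and to the left after time $\beta$, and $\bC$ is its mirror image. Its ends lie on the vertical outer walls at times $0$ and $\pi/2$. Each of its points also lies on a non-vertical outer wall, since $\bA(0)=\bA(\beta)$, so the points above it are outside $K$. Thus $K$ is the region between the arch and the real axis.

The arch has height at least $1/2$, with equality only at its ends, and it has height $1$ over the base of $\Pi$. Consequently $\Sigma$ is the region between $\gamma$ and $\rho\gamma$ within $\Pi$, together with the regions between $\bA$ and $\rho\bA$ on the right and between $\bC$ and $\rho\bC$ on the left.
\end{proof}

We can now prove Romik's theorem.

\begin{thm}\label{thm:main}
The compact connected shape $\Sigma$ can round both left-hand and right-hand corners. The path \eqref{eq:path} is the only rotation path that satisfies assumptions 1--5 and the equations \eqref{eq:odes}, whatever the value of $\beta$ in assumption~4. The area of $\Sigma$ is given by \eqref{eq:area}, and the distance between its left and right endpoints by \eqref{eq:length}.
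\end{thm}

\begin{proof}
By \eqref{eq:shape}, the maps $z\mapsto e^{-it}(z-\bx(t))$ carry $\Sigma$ from $\armh$ to $\armv$ within $L$. Since $\rho$ preserves both $\Sigma$ and $\armh$, conjugating these maps by $\rho$ carries $\Sigma$ through the hallway $\rho(L)$, which turns the other way.

The path \eqref{eq:path} satisfies the assumptions and the equations, by Theorems \ref{thm:solution} and~\ref{thm:boundary}. Conversely, take any path that satisfies them for some $\beta$. It has $-1\le b\le0$, by Table~\ref{table:phases} in phases I and III and by assumption~5 in phase II. Assumption~5 and continuity also give $q(\beta)\ge0$, so $q(0)\ge0$ by \eqref{eq:phaseone}. By Theorem~\ref{thm:contacts}(b), assumption~4 now says that $p>0$ on $(0,\beta)$ and $p(\beta)\le0$. Hence $p(\beta)=0$, and Theorem~\ref{thm:solution} identifies both $\beta$ and the path.

The endpoints of $\Sigma$ are $1+i/2$ and its image under $\sigma$. Therefore $\lambda=2(1-\Re\kappa)=8a/3=2/(3\sin\beta)$.

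For the area we use Green's formula, $2\Delta=\oint_{\partial\Sigma}(z-\kappa)\times dz$. The reflection $\rho$ fixes $\kappa$, and it reverses both the cross product and the direction of travel. So the arcs $\bA$, $\bC$, $\gamma$ contribute exactly half of the integral. Going counterclockwise, we traverse $\bA,\bB,\bC,\bD$ forwards and $\bx$ backwards, each over the times at which it is a contact point. With $\epsilon_\bx=-1$ and $\epsilon_\bP=1$ for the other four points, this gives
$$\Delta=\int_0^{\pi/2}\sum_{\bP\in\Gamma(t)}\epsilon_\bP\,\big(\bP(t)-\kappa\big)\times\bP'(t)\,dt.$$
The conservation law \eqref{eq:conservation} says that $\sum\epsilon_\bP\bP'=0$. We may therefore replace $\kappa$ in the integrand by any point, even a moving one, and we choose $\bx(t)$. The term for $\bx$ then vanishes. So do the terms for $\bB$ and $\bD$, which move along lines through the corner. The terms for $\bA$ and $\bC$ become $1+b=|\bA'|$ and $1-d=|\bC'|$. By symmetry,
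\begin{equation}\label{eq:arealength}
\Delta=\operatorname{length}(\bA)+\operatorname{length}(\bC)=2\int_0^{\pi/2}(1+b)\,dt.
\end{equation}
By Table~\ref{table:phases}, $1+b$ equals $0$, $-p'$ and $1/2$ in the three phases. Hence
$$\Delta=2\big(p(\beta)-p(\pi/2-\beta)\big)+\beta=2q(\beta)+\beta=\cot\beta-2+\beta.\qedhere$$
\end{proof}

\section{The focal points of $\Sigma$}
\label{sec:focal}

Romik observed from his formulas that $\Sigma$ has circular boundary arcs centered at two ``focal points'' whose distance is $\lambda/2$, and remarked that he saw no geometric reason for this. The conservation law supplies one.

In phase I both $\bA$ and $\bA+\bC+\bD$ are constant. So the midpoint $F$ of $\bC$ and $\bD$ is fixed, and these two points circle it at distance $1/2$. The identity $\bZ=3\kappa$ becomes $\bA(0)-\kappa=2(\kappa-F)$. Thus $F$ is half as far from the center $\kappa$ of $\Sigma$ as the endpoint $\bA(0)$ is, and the distance between the focal points $F$ and $\sigma F$ is $\lambda/2$.

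\section{Open problems}

We end with three questions.
\begin{enumerate}
\item Is $\Sigma$ optimal? As far as we know, this is still open.
\item Does the uniqueness in Theorem~\ref{thm:main} persist without assumption~2, when the two transition angles are allowed to vary independently?
\item The inequality $b\le0$ fails on part of Gerver's rotation path. Is there a substitute for Theorem~\ref{thm:contacts} that identifies the boundary of Gerver's sofa without the interval arithmetic of \cite{trela}?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{baek} J.~Baek. Optimality of Gerver's sofa. arXiv:2411.19826, 2024.

\bibitem{deng} Z.~Deng. Solving moving sofa problem using calculus of variations. arXiv:2407.02587, 2024.

\bibitem{gerver} J.~L.~Gerver. On moving a sofa around a corner. \textit{Geom. Dedicata} 42 (1992), 267--283.

\bibitem{gibbs} P.~Gibbs. A computational study of sofas and cars. Preprint, 2014.

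\bibitem{he} X.~He. A gas-driven algorithm for variants of the moving sofa problem. arXiv:2608.11206, 2026.

\bibitem{maruyama} K.~Maruyama. An approximation method for solving the sofa problem. \textit{Int. J. Comput. Inform. Sci.} 2 (1973), 29--48.

\bibitem{moser} L.~Moser. Problem 66-11: Moving furniture through a hallway. \textit{SIAM Rev.} 8 (1966), 381.

\bibitem{romik} D.~Romik. Differential equations and exact solutions in the moving sofa problem. \textit{Exp. Math.} 27 (2018), 316--330. Theorem numbers refer to arXiv:1606.08111.

\bibitem{package} D.~Romik. \texttt{MovingSofas}, a \texttt{Mathematica} package accompanying \cite{romik}. Version 1.3, 2016.

\bibitem{stewart} I.~Stewart. \textit{Another Fine Math You've Got Me Into\ldots} W.~H.~Freeman, 1992.

\bibitem{trela} D.~Trela. Certified geometry and admissible motion of Gerver's sofa. arXiv:2610.13955, 2026.

\end{thebibliography}

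\end{document}
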